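\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lcm}{lcm}

\title[Torelli theorems for Fano threefolds]{Torelli theorems for Fano threefolds via symmetrizers and syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

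\begin{document}

\begin{abstract}
We reconstruct several classes of Fano manifolds from their infinitesimal variation of Hodge structure (IVHS). In the first part we treat all smooth del Pezzo threefolds of degree one and two. Their IVHS sees only the even part of a Jacobian ring, and we recover the ambient space from the linear syzygies of that part. In the second part we treat smooth Fano complete intersections of index one and dimension at least three. The symmetrizer lemma fails for exactly one type, the intersection of a quadric and a cubic in $\PP^5$, and we give a separate reconstruction for it when the quadric is smooth.

It follows that a very general member of each of these families is determined by its rational Hodge structure. This decides the generic Torelli problem for the last two families of Fano threefolds of Picard rank one. It also shows that a very general quartic double solid is stably birational to no other smooth quartic double solid, and it proves generic Torelli for one-nodal cubic fivefolds.
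\end{abstract}

\maketitle

\section{Introduction}

The intermediate Jacobian is the basic transcendental invariant of a complex Fano threefold. Clemens and Griffiths \cite{CG72} proved that it determines a smooth cubic threefold, and the same question can be asked for each of the seventeen families of Picard rank one. One way to approach it is through the derivative of the period map. For the Fano manifolds $X$ of dimension $n\ge3$ studied here, we call the contraction map
\[
H^1(X,T_X)\times H^{n-1,1}(X)\longrightarrow H^{n-2,2}_{\prim}(X)
\]
the \emph{IVHS} of $X$. An isomorphism of IVHS is a triple of linear isomorphisms compatible with these maps. It is not required to respect polarizations.

\begin{ques}\label{q:main}
Fix a family of Fano manifolds.
\begin{enumerate}
\item (Variational Torelli.) Does the IVHS determine a member of the family?
\item (Generic Torelli.) Does the Hodge structure determine a general member?
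\end{enumerate}
\end{ques}

For hypersurfaces, Donagi \cite{Do83} answers (1) in three steps. He recovers low degree pieces of the Jacobian ring by the symmetrizer lemma, identifies the polynomial ring among them, and recovers the equation from its Jacobian ideal. We consider the following examples. In the first two, the second step is the obstacle. In the third, the first step can fail.
\begin{enumerate}
\item Veronese double cones, that is, sextics in $\PP(1,1,1,2,3)$.
\item Quartic double solids, that is, quartics in $\PP(1,1,1,1,2)$.
\item Fano complete intersections of index one in projective space.
\end{enumerate}

\subsection{Del Pezzo threefolds of degree one and two}
These are the first two examples.

\begin{thm}[= Theorem \ref{thm:dP}]\label{thm:A}
Two smooth Veronese double cones with isomorphic IVHS are isomorphic. The same holds for two smooth quartic double solids.
\end{thm}

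The IVHS gives a space of quadratic relations in the even part of the Jacobian ring. Some of them are the equations of a Veronese variety, and the others come from the Jacobian ideal. We separate the two kinds by showing that only the first kind takes part in linear syzygies of sufficiently high order.

\subsection{Fano complete intersections of index one}

\begin{thm}[= Theorems \ref{thm:CI} and \ref{thm:23}]\label{thm:B}
Let $X,X'$ be smooth Fano complete intersections in projective space, of index one, dimension $n\ge3$ and the same multidegree. If the multidegree is $(2,3)$, assume that the quadrics containing $X$ and $X'$ are smooth. If $X$ and $X'$ have isomorphic IVHS, then $X\cong X'$.
\end{thm}

The symmetrizer of the IVHS should be the space of linear forms. For a threefold of type $(2,3)$ in $\PP^5$ it has dimension seven instead of six. The extra element is the additional coordinate of the nodal cubic fivefold attached to $X$. We find the linear forms inside this larger space by taking two more symmetrizers.

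\subsection{Generic Torelli theorems}
``Very general'' means outside a countable union of proper closed algebraic subsets of the space of equations.

\begin{thm}[= Theorem \ref{thm:generic}]\label{thm:C}
Consider Veronese double cones, quartic double solids, or Fano complete intersections of index one, dimension at least three and fixed multidegree. Let $X$ be a very general member of the family and $X'$ any smooth member. If $H^n_{\prim}(X,\QQ)\cong H^n_{\prim}(X',\QQ)$ as Hodge structures, then $X\cong X'$. For isomorphisms of polarized integral Hodge structures, the conclusion holds for all $X$ in a dense Zariski open set.
\end{thm}

For threefolds, the first statement says that $X$ is determined by the isogeny class of its intermediate Jacobian. To our knowledge, even generic injectivity of the period map was open for Veronese double cones and for type $(2,3)$. Adding these two families to the known cases gives a complete answer in Picard rank one.

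\begin{cor}\label{cor:rankone}
The period map of a family of smooth Fano threefolds of Picard rank one is generically injective if and only if the family is not one of those of index one and genus $6$, $8$, $9$, $10$ or $12$.
\end{cor}

Voisin \cite[Theorem 1.3(c)]{Vo26} proved that a very general quartic double solid is stably birational to only finitely many smooth quartic double solids. She obtains finiteness rather than uniqueness because variational Torelli was not known for this family.

\begin{cor}\label{cor:stable}
A smooth quartic double solid that is stably birational to a very general quartic double solid $X$ is isomorphic to $X$.
\end{cor}

Cubic fivefolds are among the possible exceptions in the generic Torelli theorem of Kim and Tenie for one-nodal hypersurfaces \cite[Theorem 1.2]{KT26}. We remove this exception.

\begin{cor}\label{cor:nodal}
A very general one-nodal cubic fivefold $Y$ is determined among one-nodal cubic fivefolds by the Hodge structure $IH^5(Y,\QQ)$.
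\end{cor}

\subsection{Further questions}
Theorem \ref{thm:C} concerns general members only. We do not prove that the period maps are injective everywhere.

\begin{ques}
Is every smooth Veronese double cone, and every smooth threefold of type $(2,3)$, determined by its principally polarized intermediate Jacobian?
\end{ques}

\subsection{Related work}
Saito \cite{Sa86} extended Donagi's method to many weighted hypersurfaces. His numerical hypotheses exclude the two families of Theorem \ref{thm:A}. The Torelli theorem for the \emph{principally polarized} intermediate Jacobian of a quartic double solid is known \cite{Vo88,De90}, but it gives no information on isogenies or on the IVHS.

Lin, Rennemo and Zhang \cite{LRZ24} showed that the even part of the Jacobian ring determines a Veronese double cone. They obtained this ring from the Kuznetsov component, and noted that a classical Torelli theorem was missing. That reconstruction step is theirs; we give a different proof of it in Section \ref{sec:dP}. Lin and Zhang \cite{LZ26} recover a general quartic in $\PP^{4k+1}$ from the even part of its Jacobian ring, using quadrics of rank three. Earlier results on recovering the polynomial structure are in \cite{CG90,Vo22}.

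Terasoma \cite{Te90} and Konno \cite{Ko91} developed the bigraded Jacobian ring of a complete intersection and proved Torelli theorems under numerical hypotheses. We claim no novelty in Theorem \ref{thm:B} for the multidegrees they cover, nor for hypersurfaces \cite{Do83} or three quadrics \cite{De89}. These cases are included because the proof is uniform. Our bound for symmetrizers follows the duality argument of Donagi and Green \cite{DG84}. Symmetrizer lemmas for nodal hypersurfaces are proved in \cite{KT26}. The passage from variational to generic Torelli follows \cite{CDT87,Vo22}.

\subsection{Organization of the paper}
Section \ref{sec:sym} contains two algebraic lemmas. Theorem \ref{thm:A} is proved in Section \ref{sec:dP}, and Theorem \ref{thm:B} in Sections \ref{sec:CI} and \ref{sec:23}. Section \ref{sec:generic} proves Theorem \ref{thm:C} and the corollaries.

\section{Symmetrizers and Jacobian ideals}\label{sec:sym}

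\begin{defn}
The \emph{symmetrizer} of a bilinear map $A\times B\to C$ is
\[
\Sigma(A,B)=\{\varphi\in\Hom(A,B)\mid a\cdot\varphi(a')=a'\cdot\varphi(a)\text{ for all }a,a'\in A\}.
\]
\end{defn}

Evaluation is a new bilinear map $\Sigma(A,B)\times A\to B$. An isomorphism of bilinear maps induces an isomorphism of the new bilinear maps, so the construction can be iterated.

Let $P$ be a polynomial ring over $\CC$ graded by $\ZZ$ or $\ZZ^2$, with homogeneous variables and finite-dimensional graded pieces. For $F\in P_e$ with $e\ne0$, let $J=J(F)$ be the ideal of its partial derivatives, and let $R=P/J$.

Given a monomial $m$ and a degree $\alpha$, define a graph $\Gamma_\alpha(m)$. Its vertices are the monomials of degree $\alpha$ dividing $m$, and $u,u'$ are joined when $uu'$ divides $m$. Note that $u$ and $u'$ lie in the same component whenever $m/\lcm(u,u')$ is divisible by a monomial of degree $\alpha$.

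\begin{lem}\label{lem:bound}
Let $\alpha,\beta,\sigma$ be degrees, and put $\gamma=\sigma-\beta+\alpha$. Assume the following.
\begin{enumerate}
\item Some linear form on $R_\sigma$ makes the product pairings $R_\beta\times R_{\sigma-\beta}\to\CC$ and $R_{\alpha+\beta}\times R_{\sigma-\alpha-\beta}\to\CC$ perfect.
\item The graph $\Gamma_\alpha(m)$ is connected for every monomial $m$ of degree $\gamma$.
\end{enumerate}
Then the symmetrizer of $R_\alpha\times R_\beta\to R_{\alpha+\beta}$ satisfies
\[
\dim\Sigma(R_\alpha,R_\beta)\le\dim P_\gamma/(J_\alpha P_{\sigma-\beta}+P_\alpha J_{\sigma-\beta}).
\]
\end{lem}

\begin{proof}
By (1), the symmetrizer is dual to the cokernel of
\[
\textstyle\bigwedge^2R_\alpha\otimes R_{\sigma-\alpha-\beta}\to R_\alpha\otimes R_{\sigma-\beta},\qquad
a\wedge a'\otimes h\mapsto a\otimes a'h-a'\otimes ah.
\]
Let $\delta$ be the same map with $P$ in place of $R$. The kernel of multiplication $P_\alpha\otimes P_{\sigma-\beta}\to P_\gamma$ is spanned by the elements $u\otimes m/u-u'\otimes m/u'$, where $u,u'$ are vertices of $\Gamma_\alpha(m)$. If $u,u'$ are joined, this element equals $\delta(u\wedge u'\otimes m/uu')$. By (2), the cokernel of $\delta$ therefore embeds in $P_\gamma$. Now divide by the images of $J_\alpha\otimes P_{\sigma-\beta}$ and $P_\alpha\otimes J_{\sigma-\beta}$.
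\end{proof}

Let $G$ be the algebraic group of graded automorphisms of $P$. Its Lie algebra $\fg$ consists of the derivations of degree zero, so $\fg F=J(F)_e$. The next lemma is a form of the Mather--Yau theorem; compare \cite[Proposition 1.1]{Do83}.

\begin{lem}\label{lem:mather}
Let $F,F'\in P_e$. If $g(J(F)_e)=J(F')_e$ for some $g\in G$, then $F'\in G\cdot F$.
\end{lem}

\begin{proof}
Replacing $F$ by $gF$, we may assume that $\fg F=\fg F'=:L$. Let $N=\{h\in P_e\mid\fg h\subset L\}$. This is a linear space, and Euler's formula gives $N\subset L$. The subset $N^\circ$ where $\fg h=L$ is open in $N$ and contains $F$ and $F'$.

Let $G^0$ be the identity component of $G$. The action map $G^0\times N^\circ\to P_e$ has differential of constant rank $\dim L$. So the closure of its image is irreducible of dimension $\dim L$. The orbits $G^0F$ and $G^0F'$ have this same dimension. Both are thus dense and open in that closure, and they coincide.
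\end{proof}

\section{Variational Torelli theorem for del Pezzo threefolds}\label{sec:dP}

A smooth del Pezzo threefold $X$ of degree one or two has an equation $w^2=F$, where $F\in P_d$ has an isolated critical point. The data are
\[
\begin{array}{lll}
P=\CC[x_1,x_2,x_3,y],\ \deg x_i=1,\ \deg y=2, & d=6, & \sigma=14;\\
P=\CC[x_1,x_2,x_3,x_4],\ \deg x_i=1, & d=4, & \sigma=8.
\end{array}
\]
The ring $R$ is Artinian Gorenstein with socle degree $\sigma$, and $R_2=P_2$. By the residue description of the cohomology of weighted hypersurfaces \cite{Sa86,Tu86}, we have $H^1(X,T_X)=R_d$, and the IVHS is the multiplication
\[
R_d\times R_{d-2}\to R_{2d-2}.
\]
Objects attached to a second threefold $X'$ carry a prime.

\subsection{Recovering the even part}

\begin{lem}\label{lem:dPsym}
For $(\alpha,\beta)=(d-2,d)$, $(2,d-2)$ and $(2,2)$, multiplication gives an isomorphism $R_{\beta-\alpha}\to\Sigma(R_\alpha,R_\beta)$. Moreover, $R_d\to\Hom(R_{d-2},R_{2d-2})$ is injective.
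\end{lem}

\begin{proof}
The weights are $1$ and $2$, and $\alpha$ is even. So every monomial of degree at least $\alpha$ has a divisor of degree $\alpha$. In each case $\sigma-\beta\ge2\alpha$ and $\sigma-\beta\ge d-1$.

The first inequality gives $\gamma\ge3\alpha$, so the graphs in Lemma \ref{lem:bound} are connected. As $J$ is generated in degrees at most $d-1$, the second gives $J_\gamma=P_\alpha J_{\sigma-\beta}$. Hence $\dim\Sigma(R_\alpha,R_\beta)\le\dim R_\gamma=\dim R_{\beta-\alpha}$.

An element of $R_{\beta-\alpha}$ that kills $R_\alpha$ also kills $R_\gamma=R_\alpha R_{\sigma-\beta}$, so it vanishes by duality. This proves the first claim. The second follows in the same way from $R_{\sigma-d}=R_{d-2}R_{\sigma-2d+2}$.
\end{proof}

Put $I_k=\ker(\Sym^kP_2\to R_{2k})$.

\begin{prop}\label{prop:even}
If $X$ and $X'$ have isomorphic IVHS, there is $g\in\mathrm{GL}(P_2)$ with $g(I_k)=I'_k$ for $2k\le d$.
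\end{prop}

\begin{proof}
Let $s\colon R_{d-2}\to R'_{d-2}$ and $t\colon R_d\to R'_d$ be the given isomorphisms. The first symmetrizer in Lemma \ref{lem:dPsym} gives an isomorphism $g\colon R_2\to R'_2$ with $t(ab)=g(a)s(b)$ for $a\in R_2$ and $b\in R_{d-2}$.

If $d=4$, the equality $\Sigma(R_2,R_2)=\CC\cdot\mathrm{id}$ forces $s=\lambda g$ with $\lambda\in\CC^*$. If $d=6$, the symmetrizer $\Sigma(R_2,R_4)$ gives an isomorphism $h\colon R_2\to R'_2$ with $s(ab)=g(a)h(b)$. Then $h=\lambda g$ for the same reason. In both cases, $g$ is compatible up to scalars with the maps $\Sym^kR_2\to R_{2k}$ for $2k\le d$.
\end{proof}

\subsection{Recovering the polynomial structure}
Let $K=\ker(\Sym^2P_2\to P_4)$, so that $K\subset I_2$ and $I_2/K=J_4$. The quadrics in $K$ cut out the Veronese threefold in $\PP^9$ if $d=4$, and the cone over the Veronese surface in $\PP^6$ if $d=6$. In both cases $K$ is the irreducible representation of $\mathrm{GL}(P_1)$ with highest weight $(2,2)$.

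For a subspace $L\subset\Sym^2P_2$, consider its linear syzygies of order $p$:
\[
Z_p(L)=\ker\Big(\textstyle\bigwedge^pP_2\otimes L\to\bigwedge^{p-1}P_2\otimes\Sym^3P_2\Big),
\]
where the map is the Koszul differential. Let $L^{[p]}$ be the smallest subspace of $L$ with $Z_p(L)\subset\bigwedge^pP_2\otimes L^{[p]}$. This construction commutes with $\mathrm{GL}(P_2)$.

We use two results on Koszul cohomology of a projective manifold with line bundles $B,L_1,L_2,L$.
\begin{itemize}
\item $K_{p,0}(B,L)=0$ for $p\ge h^0(B)$ \cite[Theorem 3.a.1]{Gr84}.
\item $K_{r_1+r_2-1,1}(L_1\otimes L_2)\neq0$ if $r_i=h^0(L_i)-1\ge1$ \cite[Appendix]{Gr84}.
\end{itemize}

\begin{prop}\label{prop:syz}
Put $p=1$ if $d=6$, and $p=4$ if $d=4$. Then $I_2^{[p]}=K$.
\end{prop}

\begin{proof}
We first show that the Koszul differential
\begin{equation}\label{eq:kos}
\textstyle\bigwedge^pP_2\otimes J_4\to\bigwedge^{p-1}P_2\otimes J_6
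\end{equation}
is injective. For $d=6$ this is clear, because $J_4$ is spanned by $\partial F/\partial y$ and $P$ is a domain.

Let $d=4$, and let $\Phi\subset P_3$ be the span of the partial derivatives. They form a regular sequence, so their Koszul complex gives
\[
J_4=P_1\otimes\Phi,\qquad J_6=(P_3\otimes\Phi)/\textstyle\bigwedge^2\Phi,\qquad P_2\otimes\bigwedge^2\Phi\hookrightarrow P_5\otimes\Phi.
\]
Take $\omega\in\bigwedge^4P_2\otimes P_1\otimes\Phi$ in the kernel of \eqref{eq:kos}. Its differential $\delta\omega\in\bigwedge^3P_2\otimes P_3\otimes\Phi$ lies in $\bigwedge^3P_2\otimes\bigwedge^2\Phi$. On this subspace $\delta$ is the composite of the injections
\[
\textstyle\bigwedge^3P_2\otimes\bigwedge^2\Phi\hookrightarrow\bigwedge^2P_2\otimes P_2\otimes\bigwedge^2\Phi\hookrightarrow\bigwedge^2P_2\otimes P_5\otimes\Phi.
\]
Since $\delta^2=0$, we get $\delta\omega=0$. Thus $\omega\in K_{4,0}(\cO_{\PP^3}(1),\cO_{\PP^3}(2))\otimes\Phi$, which is zero because $h^0(\cO_{\PP^3}(1))=4$.

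Injectivity of \eqref{eq:kos} gives $Z_p(I_2)=Z_p(K)$, and this space is nonzero. For $d=6$ it contains the linear relations among the $2\times2$ minors of two rows of the matrix $(x_ix_j)$. For $d=4$ it is $K_{5,1}(\cO_{\PP^3}(2))$, which is nonzero since $\cO(2)=\cO(1)\otimes\cO(1)$. So $I_2^{[p]}=K^{[p]}$ is a nonzero subrepresentation of $K$, and it equals $K$.
\end{proof}

\begin{thm}\label{thm:dP}
If $X$ and $X'$ have isomorphic IVHS, then $F'\in G\cdot F$. In particular $X\cong X'$.
\end{thm}

\begin{proof}
Take $g$ as in Proposition \ref{prop:even}. By Proposition \ref{prop:syz}, $g(K)=K$.

If $d=4$, then $g$ preserves the Veronese threefold, so it is the symmetric square of an element of $\mathrm{GL}(P_1)$. If $d=6$, then $g$ fixes the vertex of the cone. It therefore preserves $\Sym^2P_1\subset P_2$ and the Veronese surface. So it is a symmetric square on $\Sym^2P_1$, and it sends $y$ to $\lambda y$ plus a quadric in the $x_i$.

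In both cases $g$ is the restriction of an element of $G$. The map $\Sym^{d/2}P_2\to P_d$ is surjective and $g(I_{d/2})=I'_{d/2}$. Hence $g(J_d)=J'_d$, and Lemma \ref{lem:mather} applies.
\end{proof}

\begin{rem}
The proof of Proposition \ref{prop:syz} works for every smooth quartic form in $N\ge4$ variables, with $p=2N-4$. So every such form is determined up to linear equivalence by the even part of its Jacobian ring.
\end{rem}

\section{Variational Torelli theorem for complete intersections}\label{sec:CI}

Let $V=\langle x_1,\dots,x_N\rangle$ and $S=\Sym V$. Let $X\subset\PP^{N-1}$ be a smooth complete intersection of forms $f_1,\dots,f_c$ of degrees $d_j\ge2$, with $\omega_X=\cO(-1)$. Its dimension is $n=\sum(d_j-1)$, and we assume $n\ge3$. Put
\[
P=S[y_1,\dots,y_c],\quad \deg x_i=(0,1),\quad \deg y_j=(1,-d_j),\quad F=\textstyle\sum y_jf_j\in P_{1,0}.
\]
The ideal $J$ is generated by the $f_j$ and the $F_i=\partial F/\partial x_i\in P_{1,-1}$. If $F'\in G\cdot F$, then $X'$ is projectively equivalent to $X$.

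Let $d_{\min}$ be the smallest degree. For all $j$ we have
\begin{equation}\label{eq:deg}
d_j<(n-1)d_{\min},\qquad\text{and}\qquad d_j+2\le(n-1)d_{\min}\ \text{ unless the type is }(2,3).
\end{equation}
Indeed, if $c=1$ then $d_1=n+1$. If $c\ge2$ then $d_j\le n$, which suffices for $n\ge4$. The remaining types are $(2,2,2)$ and $(2,3)$.

\subsection{The Jacobian ring}
The following is standard in the degrees that carry Hodge classes \cite{Te90,Ko91}. We need some other degrees as well, so we give a proof.

\begin{lem}\label{lem:dual}
The IVHS of $X$ is the multiplication $R_{1,0}\times R_{1,-1}\to R_{2,-1}$. There is a linear form on $R_{n,-2}$ for which the pairing $R_{k,a}\times R_{n-k,-2-a}\to\CC$ is perfect when $(k,a)$ is $(0,1)$, $(2,-1)$, or $(1,a)$ with $a\le0$.
\end{lem}

\begin{proof}
Put $\cV=\cO_X(1)^{\oplus N}$ and $E=\bigoplus\cO_X(d_j)$. The Jacobian matrix and the Euler vector field give exact sequences
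\[
0\to\cT\to\cV\to E\to0,\qquad 0\to\cO_X\to\cT\to T_X\to0.
\]
Send $y_j$ to the component in $H^1(\cT(-d_j))$ of the first extension class. This defines a ring homomorphism $R\to\bigoplus H^k(\bigwedge^k\cT(a))$. In bidegree $(k,a)$ it is, up to a nonzero constant, the iterated connecting map of the resolution
\[
0\to\textstyle\bigwedge^k\cT\to\bigwedge^k\cV\to\cdots\to\cV\otimes\Sym^{k-1}E\to\Sym^kE\to0.
\]
The sheaves $\cO_X(a)$ have no intermediate cohomology, so this map is bijective for $k\le n-1$. It is also bijective for $(k,a)=(n,-3)$, because $H^n(\cO_X(n-3))=0$.

Composing with $\cT\to T_X$ gives a ring homomorphism $\theta\colon R\to\bigoplus H^k(\bigwedge^kT_X(a))$. As $\bigwedge^kT_X(a)=\Omega^{n-k}(a+1)$, there are exact sequences
\[
0\to\Omega^{n-k+1}(a+1)\to\textstyle\bigwedge^k\cT(a)\to\Omega^{n-k}(a+1)\to0.
\]
For $a=-1$, the connecting maps are cup product with the hyperplane class. By hard Lefschetz, $\theta$ identifies $R_{k,-1}$ with $H^{n-k,k}_{\prim}(X)$ for $1\le k\le n-1$.

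For the other bidegrees we need, $\theta$ is bijective as soon as $H^k$ and $H^{k+1}$ of $\Omega^{n-k+1}(a+1)$ vanish. This is clear for $k=0$. For $k=1$ the sheaf is $\cO_X(a)$, and $n\ge3$. For $k=n-1$ and $a\ge0$ it follows from Akizuki--Nakano vanishing. For $(n-1,-2)$ and $(n,-3)$, Serre duality reduces it to
\[
H^0(\Omega^{n-2}(1))=H^1(\Omega^{n-2}(1))=H^0(\Omega^{n-1}(2))=0.
\]
These are cases of the standard vanishings on a smooth complete intersection (see \cite[\S8]{Fl81}): $H^0(\Omega^p(t))=0$ for $0<t\le p<n$, and $H^i(\Omega^p(t))=0$ for $t\ne0$ and $0<i<n-p$.

The linear form is $\theta\colon R_{n,-2}\to H^n(\omega_X)=\CC$. The pairings are perfect by Serre duality, which remains perfect on primitive cohomology.
\end{proof}

Write $M_a=R_{1,a}$, so that $M=\bigoplus M_a$ is a graded $S$-module. Let
\[
W=\Sigma(M_{-1},M_0)
\]
be the symmetrizer of the IVHS.

\begin{lem}\label{lem:CIsym}
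Multiplication embeds $V$ in $W$. We have $W=V$ unless the type is $(2,3)$, and in that case $\dim W/V\le1$. Moreover, $M_0\to\Hom(M_{-1},R_{2,-1})$ is injective.
\end{lem}

\begin{proof}
Put $\alpha=(1,-1)$. A monomial $y^\lambda x^\nu$ of bidegree $(k,a)$ has $|\nu|=\lambda\cdot d+a$, where $\lambda\cdot d=\sum\lambda_jd_j$. So it has a divisor of bidegree $\alpha$ exactly when
\begin{equation}\label{eq:div}
\lambda\cdot d-d_l+a\ge-1\quad\text{for some $l$ with }\lambda_l>0.
\end{equation}
This holds if $k\ge1$ and $a\ge-1$. It also holds if $k\ge2$ and $a\ge-3$. In particular $R_{n,-3}=M_{-1}R_{n-1,-2}$ and $R_{n-1,-2}=M_{-1}R_{n-2,-1}$. By Lemma \ref{lem:dual}, this gives both injectivity statements.

We apply Lemma \ref{lem:bound} with $\beta=(1,0)$, $\sigma=(n,-2)$ and $\gamma=(n,-3)$. Let $m$ be a monomial of bidegree $\gamma$, and let $u,u'$ be vertices of $\Gamma_\alpha(m)$.
\begin{itemize}
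\item If $u,u'$ involve different variables $y_j$, then $m/\lcm(u,u')$ has bidegree $(n-2,a)$ with $a\ge-1$.
\item If $u'$ is obtained from $u$ by exchanging one $x$-variable, then $m/\lcm(u,u')$ has bidegree $(n-1,-3)$.
\end{itemize}
In both cases \eqref{eq:div} holds, so $u$ and $u'$ lie in the same component. Any two vertices involving the same $y_j$ are related by a chain of exchanges. Thus $\Gamma_\alpha(m)$ is connected.

It remains to compare $J_\gamma$ with $J^\circ=J_\alpha P_{n-1,-2}+P_\alpha J_{n-1,-2}$. The multiples of the $F_i$ in $J_\gamma$ lie in $J^\circ$. So does $f_jy^\lambda x^\nu$, whenever the monomial $y^\lambda x^\nu$ of bidegree $(n,-3-d_j)$ satisfies \eqref{eq:div}. That condition reads $\lambda\cdot d-d_l\ge d_j+2$. By \eqref{eq:deg}, it always holds unless the type is $(2,3)$.

For $(d_1,d_2)=(2,3)$ it fails only for $j=2$ and $y^\lambda=y_1^3$, in which case $\nu=0$. So $J_\gamma/J^\circ$ is spanned by $f_2y_1^3$. Since $\dim R_\gamma=\dim V$ by Lemma \ref{lem:dual}, the bounds follow.
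\end{proof}

\subsection{Recovering the equations}

\begin{lem}\label{lem:down}
The map $M_a\to\Hom(V,M_{a+1})$ is injective for $a\le-1$. For $a\le-2$, its image is the symmetrizer of $V\times M_{a+1}\to M_{a+2}$.
\end{lem}

\begin{proof}
Put $b=-2-a$. By Lemma \ref{lem:dual}, the two claims are dual to exactness of
\[
\textstyle\bigwedge^2V\otimes R_{n-1,b-2}\to V\otimes R_{n-1,b-1}\to R_{n-1,b}\to0
\]
on the right for $b\ge-1$, and in the middle for $b\ge0$. The homology groups at these places are the degree $b$ parts of $\mathrm{Tor}^S_0$ and $\mathrm{Tor}^S_1$ of the module $\bigoplus_bR_{n-1,b}$ with $\CC$.

This module is generated by the $y^\lambda$ with $|\lambda|=n-1$, whose degrees are at most $-4$. Its relations are generated by the $F_iy^\lambda$ with $|\lambda|=n-2$ and the $f_jy^\lambda$ with $|\lambda|=n-1$. These have negative degree by \eqref{eq:deg}.
\end{proof}

\begin{prop}\label{prop:recon}
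Suppose that an isomorphism of IVHS between $X$ and $X'$ induces a map $W\to W'$ carrying $V$ onto $V'$. Then $F'\in G\cdot F$.
\end{prop}

\begin{proof}
After a change of coordinates, the map $V\to V'$ is the identity. We then have isomorphisms $M_{-1}\cong M'_{-1}$ and $M_0\cong M'_0$ compatible with multiplication by $V$. By Lemma \ref{lem:down} and descending induction, they extend to an isomorphism of graded $S$-modules
\[
M/M_{>0}\cong M'/M'_{>0}.
\]
Both modules are quotients of the free module $\bigoplus_j Sy_j$. These presentations are minimal, since all $d_j\ge2$. So the isomorphism lifts to a graded automorphism of the free module, that is, to an element $g\in G$. In degree zero we get $g(J_{1,0})=J'_{1,0}$, and Lemma \ref{lem:mather} applies.
\end{proof}

Lemma \ref{lem:CIsym} and Proposition \ref{prop:recon} now give the following.

\begin{thm}\label{thm:CI}
If the type is not $(2,3)$, and $X$ and $X'$ have isomorphic IVHS, then $F'\in G\cdot F$. In particular $X\cong X'$.\qed
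\end{thm}

\section{The intersection of a quadric and a cubic}\label{sec:23}

Let $X=\{Q=f=0\}\subset\PP^5$ be smooth, with $Q=\frac12\sum x_i^2$ and $f$ a cubic. Write $F=yf+zQ$, so that $F_i=y\,\partial_if+zx_i$. Then
\[
M_{-2}=yV\oplus\CC z,\qquad M_{-1}=yS_2/\CC yQ,\qquad zx_i=-y\,\partial_if\ \text{ in }M_{-1}.
\]
Define $\varphi_0\colon M_{-1}\to M_0$ by $\varphi_0(yg)=zg$. This is well defined because $zQ\in J$, and it visibly belongs to $W$.

\subsection{The nodal cubic fivefold}
Let $\tilde S=S[x_0]$, and let $\tilde J=(Q,\ \partial_if+x_0x_i)$ be the Jacobian ideal of the cubic $x_0Q+f$. As $X$ is smooth, the only zero of $\tilde J$ in $\PP^6$ is the node $o=(1:0:\dots:0)$. Euler's formula gives $f\in\tilde J$. So the substitution $y\mapsto1$, $z\mapsto x_0$ maps $J$ into $\tilde J$.

\begin{lem}\label{lem:noquadric}
There is no $h\in\tilde S_2$ with $h(o)\ne0$ and $hV\subset\tilde J$.
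\end{lem}

\begin{proof}
Suppose that $h$ exists. The space $\tilde J_2+\CC h$ has dimension eight and no common zero. Choose a basis $q_1,\dots,q_7,k$ of it such that the $q_i$ form a regular sequence. The ring $A=\tilde S/(q_1,\dots,q_7)$ is Artinian Gorenstein with socle degree $7$, and $k\neq0$ in $A_2$.

The inclusions $hx_i\in\tilde J$ give six independent linear syzygies among the eight quadrics. A regular sequence of quadrics has no linear syzygy. So the coefficients of $k$ in these syzygies are six independent linear forms, and they annihilate $k$ in $A$.

The quotient of $A$ by these six forms is $\CC[t]/(t^2)$, because the $q_i$ have no common zero. Hence $kA_2=0$, and so $kA_5=0$. This contradicts Gorenstein duality.
\end{proof}

\begin{lem}\label{lem:W}
We have $W=V\oplus\CC\varphi_0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:CIsym}, it suffices to show that $\varphi_0\notin V$. If $\varphi_0=x\in V$, the substitution gives $(x_0-x)S_2\subset\tilde J$. Put $h=x_0(x_0-x)$. Then $hx_i\equiv-(x_0-x)\partial_if\equiv0$ modulo $\tilde J$, contrary to Lemma \ref{lem:noquadric}.
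\end{proof}

\subsection{Recovering the linear forms}
Let $W_2=\Sigma(W,M_{-1})$ be the symmetrizer of $W\times M_{-1}\to M_0$. Let $W_3=\Sigma(W_2,W)$ be the symmetrizer of $W_2\times W\to M_{-1}$. Both are determined by the IVHS. For $l\in V$, define $\psi_l\colon W\to M_{-1}$ by
\[
\psi_l(x)=ylx\quad(x\in V),\qquad\psi_l(\varphi_0)=zl.
\]
Since $\varphi_0(ylx)=x\cdot zl$, we have $\psi_l\in W_2$.

\begin{lem}\label{lem:W2}
The map $l\mapsto\psi_l$ is an isomorphism $V\to W_2$.
\end{lem}

\begin{proof}
Let $\psi\in W_2$. By Lemma \ref{lem:down}, $\psi|_V$ is multiplication by a unique element of $M_{-2}=yV\oplus\CC z$. If this element is zero, then $x\cdot\psi(\varphi_0)=\varphi_0(\psi(x))=0$ for all $x\in V$. So $\psi=0$, again by Lemma \ref{lem:down}.

After subtracting some $\psi_l$ and rescaling, it remains to exclude that $\psi|_V$ is multiplication by $z$. In that case write $\psi(\varphi_0)=yg$. In $M_0$ we get
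\[
x_iyg=\varphi_0(zx_i)=-z\,\partial_if.
\]
The substitution gives $x_ig\equiv-x_0\partial_if\equiv x_0^2x_i$ modulo $\tilde J$. Thus $h=x_0^2-g$ contradicts Lemma \ref{lem:noquadric}.
\end{proof}

\begin{prop}\label{prop:V}
The subspace $V\subset W$ is the sum of the images of the maps $\chi\in W_3$.
\end{prop}

\begin{proof}
The map $\psi_l\mapsto l$ belongs to $W_3$ and has image $V$. Conversely, let $\chi\in W_3$, and write $\chi(\psi_l)=a(l)+b(l)\varphi_0$ with $a(l)\in V$ and $b(l)\in\CC$. The symmetry condition says that, for all $l,l'\in V$,
\[
y\big(l'a(l)-l\,a(l')\big)+z\big(b(l)l'-b(l')l\big)=0\quad\text{in }M_{-1}.
\]
Suppose that $b\ne0$, and fix $l$ with $b(l)=1$. For $l'=\sum v_ix_i\in\ker b$, the relation becomes
\[
\textstyle\sum v_i\,\partial_if\equiv l'a(l)-l\,a(l')\pmod Q.
\]
So the derivatives of $f$ in five independent directions vanish on $\{l=a(l)=Q=0\}\subset\PP^5$. This locus has dimension at least two, so the derivative in a sixth direction vanishes at one of its points. At that point $df=0$, $f=0$ and $Q=0$, which contradicts the smoothness of $X$. Hence $b=0$.
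\end{proof}

\begin{thm}\label{thm:23}
Let $X,X'$ be smooth threefolds of type $(2,3)$ lying on smooth quadrics. If they have isomorphic IVHS, then $F'\in G\cdot F$. In particular $X\cong X'$.
\end{thm}

\begin{proof}
The isomorphism identifies $W,W_2,W_3$ with their primed versions. By Proposition \ref{prop:V} it carries $V$ onto $V'$. Apply Proposition \ref{prop:recon}.
\end{proof}

\section{Generic Torelli theorems}\label{sec:generic}

Fix one of the families of Sections \ref{sec:dP} and \ref{sec:CI}. Let $\cU\subset P_e$ be the open set of equations $F$ defining a smooth member $X_F$, where $e=d$ or $e=(1,0)$ respectively.

\begin{thm}\label{thm:generic}
For very general $F\in\cU$, every $F'\in\cU$ with
\[
H^n_{\prim}(X_F,\QQ)\cong H^n_{\prim}(X_{F'},\QQ)
\]
as Hodge structures lies in $G\cdot F$. For isomorphisms of polarized integral Hodge structures, this holds for all $F$ in a dense Zariski open subset of $\cU$.
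\end{thm}

\begin{proof}
The Kodaira--Spencer map at $F$ is the quotient map $P_e\to R_e$. By the last assertions of Lemmas \ref{lem:dPsym} and \ref{lem:CIsym}, the differential of the period map is injective on $R_e$. So local period maps have constant rank $r=\dim R_e$, and the kernel of their differential is $J_e=\fg F$.

Cover $\cU$ by countably many analytic open sets $O$ on which the cohomology is trivialized. Choose them so that the period map is a submersion from $O$ onto an $r$-dimensional submanifold $Z_O$ of the variety of flags.

Take two such sets $O,O'$ and an isomorphism $\gamma$ between the corresponding rational cohomology groups. There are countably many such triples. The set $Z_O\cap\gamma^{-1}Z_{O'}$ is locally analytic. The points of it at which the germs of $Z_O$ and $\gamma^{-1}Z_{O'}$ differ form a set of measure zero in $Z_O$. Discard their preimage from $O$. At every remaining point of the intersection, $\gamma$ identifies the tangent spaces of $Z_O$ and $Z_{O'}$. It therefore induces an isomorphism of IVHS.

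In type $(2,3)$, let $\Delta\subset\cU$ be the proper closed subset where the quadric is singular. It is stable under $G$, so the period map has rank less than $r$ on the strata of a smooth $G$-stable stratification of $\Delta$. The image of $\Delta\cap O'$ thus has measure zero in $Z_{O'}$. Discard also $\Delta$ and the remaining points of $O$ whose periods $\gamma$ sends into this image.

Call $F$ \emph{bad} if some $F'\notin G\cdot F$ has an isomorphic rational Hodge structure. We have discarded a set of measure zero. By Theorems \ref{thm:dP}, \ref{thm:CI} and \ref{thm:23}, it contains all bad $F$.

Finally, apply \cite{CDK95} to the variation $\Hom(H^n_{\prim}(X_F),H^n_{\prim}(X_{F'}))$ on $\cU\times\cU$. That theorem says that integral Hodge classes of bounded self-intersection form an algebraic variety which is finite over the base. So the pairs with isomorphic rational Hodge structures form a countable union of algebraic subsets. The pairs with isomorphic polarized integral Hodge structures form a single algebraic subset.

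The condition $F'\notin G\cdot F$ is constructible. Hence the bad set is a countable union of constructible sets, and its polarized integral analogue is constructible. A constructible set of measure zero lies in a proper closed subset, and both claims follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rankone}]
We go through the classification \cite{IP99}. Projective space, the quadric and the quintic del Pezzo threefold are unique in their families. The del Pezzo threefolds of degree $4$ and $3$ are treated in \cite{Do80} and \cite{CG72}. Those of degree $2$ and $1$ are covered by Theorem \ref{thm:generic}.

In index one, genus $2$ is treated in \cite{Sa86} and genus $7$ in \cite{Mu01}. The general members in genus $3$, $4$ and $5$ are complete intersections, so Theorem \ref{thm:generic} applies.

In the other genera, the general fibre of the period map has positive dimension. For genus $6$ see \cite{DIM12}. In genus $8$, $9$, $10$ and $12$ the moduli spaces have dimensions $15$, $12$, $10$ and $6$. The intermediate Jacobians are those of cubic threefolds in genus $8$, and have dimension $3$, $2$ and $0$ in the other three cases. They therefore depend on at most $10$, $6$, $3$ and $0$ parameters.
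\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Let $X'$ be a smooth quartic double solid stably birational to the very general $X$. By \cite[Corollary 3.6(a)]{Vo26}, their intermediate Jacobians are isogenous. So $H^3(X,\QQ)\cong H^3(X',\QQ)$ as Hodge structures, and Theorem \ref{thm:generic} gives $X\cong X'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nodal}]
A one-nodal cubic fivefold $Y$ has an equation $x_0Q+f$, where $Q$ is nondegenerate and $X=\{Q=f=0\}\subset\PP^5$ is smooth. Every such pair $(Q,f)$ arises in this way. The blow-up of $Y$ at its node is the blow-up of $\PP^5$ along $X$. The exceptional quadric over the node has no odd cohomology, so
\[
IH^5(Y,\QQ)\cong H^3(X,\QQ)(-1).
\]
For very general $Y$, Theorem \ref{thm:generic} recovers $(Q,f)$ up to linear substitutions, scalars, and addition of a multiple of $Q$ to $f$. None of these operations changes the isomorphism class of $Y$.
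\end{proof}

\end{document}
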